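\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\bm{1}}
\newcommand{\bOm}{\bm{\Omega}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\begin{document}
\title[Non-abelian currents on algebraic curves]{Quantum field theories of non-abelian currents\\ on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

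\begin{abstract}
On a curve of positive genus, Witten's Ward identities for a current algebra do not determine the correlation functions. We find the missing conditions for every Lie algebra, every level and every curve over an algebraically closed field of characteristic zero. For semi-simple Lie algebras the global symmetries cannot be enlarged inside the ad\`ele algebra, as they can for additive bosons. We construct non-abelian integrals of the second kind, prove a residue theorem for them, and obtain extended Ward identities with a unique normalized solution. We then classify all theories of currents which are functorial in the Lie algebra and multiplicative under direct sums. They correspond bijectively to functorial connections on unipotent bundles, that is, to non-abelian splittings of the Hodge filtration. For the theory attached to a spin structure we compute all correlation functions in closed form.
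\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an algebraic curve of genus $g$ over an algebraically closed field $k$ of characteristic zero, with function field $F$ and ad\`ele ring $\A$. Let $\g$ be a Lie algebra with an invariant symmetric bilinear form $\kappa$. Witten's formulation \cite{Witten} of the quantum theory of $\g$-valued currents on $X$ involves three objects.
\begin{itemize}
\item The central extension of $\g_\A=\g\otimes\A$ by the cocycle $c(a,b)=-\Res\kappa(a,db)$.
\item Its vacuum representation $\rho$ on a space $V$, whose vectors stand for products of currents at points of $X$.
\item An expectation value functional $\ell:V\to k$, subject to the Ward identities
\begin{equation}\label{ward}
\ell(\rho(f)v)=0\quad\text{for all}\quad f\in\g_F=\g\otimes F,\ v\in V.
\end{equation}
\end{itemize}
For $g\geq1$ these identities leave $\ell$ undetermined \cite[Sect.~IV]{Witten}. Takhtajan \cite{Takhtajan} singled out the search for conditions that do determine $\ell$ as the main problem of the subject, and solved it for abelian $\g$. He replaced $F$ in \eqref{ward} by a larger space of ad\`eles, the algebraic counterparts of abelian integrals of the second kind with zero $a$-periods. Such a space corresponds to a Lagrangian splitting of the Hodge filtration of $H^1_{\mathrm{dR}}(X)$, and the enlarged system is consistent because of a generalized residue theorem. (The extension to $\g\otimes\A$ in \cite[Sect.~5]{Takhtajan} uses the form on $\g$ but not the bracket.)

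In this paper we solve the problem for all current algebras and classify its functorial solutions. Call a family of normalized solutions $\ell_{\g,\kappa}$ of \eqref{ward} a \emph{natural theory} if it is compatible with homomorphisms of pairs $(\g,\kappa)$ and takes direct sums to tensor products. Our main results, Theorems \ref{main} and \ref{classification}, may be summarized as follows.

\smallskip
\emph{Natural theories on $X$ are in canonical bijection with the functorial ways of putting a connection on every principal bundle on $X$ with unipotent structure group. Each natural theory is obtained from the unique normalized solution of a system of extended Ward identities, whose symmetries are built from the horizontal sections of these connections.}
\smallskip

Several ideas that we use come from earlier work. Bernard \cite{Bernard} completed the Ward identities on a Riemann surface with a Schottky uniformization by twisting the theory by $g$ group elements, so that the zero modes of the currents act as derivatives in the twists. Our extended identities are an algebraic form of his, and the connections behind them are algebraic relatives of those of Enriquez \cite{Enriquez}. The solutions of \eqref{ward} are known to be formal sections of a line bundle on the moduli stack of bundles \cite[Ch.~18]{FBZ}; Proposition \ref{PBW} is an elementary version of this fact. Theorem \ref{complete} is modelled on the identification of connections on that line bundle with connections on the curve \cite{Faltings,BZB}. The universal invariant form on a free Lie algebra is due to Drinfeld \cite{Drinfeld} and Kontsevich \cite{Kontsevich}. The formula of Theorem \ref{formula} extends those of Frenkel and Zhu \cite{FZ} in genus $0$ and has the shape of the fermionic formulas of Dolan and Goddard \cite{DG} in genus $1$; see also \cite{HLZ}, and \cite{DS} for products of Szeg\H{o} kernels in higher genus. As far as we know, the algebraic construction of the extended identities and the classification theorem are new.

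The paper is organized as follows. Section \ref{basic} fixes the notation. In Section \ref{calculus} we develop the non-abelian integral calculus. A non-abelian integral is a formal family $\eta(x)$, $x\in\g^g$, of group-valued ad\`eles for which $d\eta\,\eta^{-1}$ is rational. Theorem \ref{existence} extends the abelian integrals of \cite{Takhtajan} to a non-abelian integral over the free Lie algebra. Theorem \ref{residue} is the corresponding residue theorem. It implies that the cocycle $c$ vanishes on the space $\cA(\eta)$ of \emph{multi-valued currents}
\[
a=\eta^{-1}f\eta+\eta^{-1}\partial_a\eta ,
\]
where $f$ is rational and $\partial_a$ is a vector field in the variable $x$.

In Section \ref{currents} we study the identities \eqref{ward}. Theorem \ref{rigid} shows that for semi-simple $\g$ and non-degenerate $\kappa$ no non-zero solution has a symmetry in $\g_\A$ outside $\g_F$. The method of \cite{Takhtajan} therefore has no literal extension, and this is the reason for introducing the variable $x$.

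Section \ref{global} contains the global theory. In Theorem \ref{main} we prove that the extended Ward identities
\[
\langle\rho(a)v\rangle=\partial_a\langle v\rangle,\qquad a\in\cA(\eta),
\]
have a unique normalized solution, also in the presence of arbitrary charges. For $\g=k$ this gives the existence and uniqueness theorems of \cite{Takhtajan} for additive and charged bosons. By Theorem \ref{complete}, for semi-simple $\g$ and non-degenerate $\kappa$ every normalized solution of \eqref{ward} is determined in this way. This includes the normalized conformal blocks of loop groups, although we do not single out a preferred one among them. Theorem \ref{formula} gives the closed formula, and Section \ref{invariant} contains the classification.

\section{Basic Facts}\label{basic}

\subsection{Ad\`eles and residues}
The curve $X$ is smooth, projective and connected, of genus $g\geq1$. We write $\OO=\prod_P\mathcal O_P\subset\A$ for the regular ad\`eles, $\mathfrak P=\prod_P\mathfrak p_P$ for the product of the maximal ideals, and $\A(D)$ for the ad\`eles with divisor $\geq-D$. Let $\Omega$ be the space of rational differentials, $\bOm$ the space of differential ad\`eles, $\bOm^+$ its subspace of everywhere regular elements, and $\Res:\bOm\to k$ the sum of the local residues. We use the following standard facts \cite[Ch.~II]{Serre}.
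\begin{itemize}
\item[R1)] $F\cap\OO=k$, and $\A/(F+\OO)=H^1(X,\mathcal O_X)$ has dimension $g$.
\item[R2)] Under the pairing $\Res(v\omega)$ the spaces $F$ and $\Omega$ are each other's annihilators, and so are $\OO$ and $\bOm^+$. A linear form on $\A$ vanishing on $F+\A(D)$ for some $D$ is given by a unique element of $\Omega$.
\item[R3)] The map $d:\mathfrak P\to\bOm^+$ is bijective, and the kernel of $\Res$ is $\Omega+d\A$.
\end{itemize}
The last assertion holds because any finite set of residues with sum zero is realized by a rational differential.

We fix ad\`eles $u_1,\dots,u_g$ whose classes form a basis of $H^1(X,\mathcal O_X)$ and which satisfy
\begin{equation}\label{u}
du_i\in\Omega,\qquad\Res(u_i\,du_j)=0 .
\end{equation}
The additive functions $\eta_1,\dots,\eta_g$ attached to a non-special divisor in \cite[Example 1]{Takhtajan} have these properties.

\subsection{Formal series}
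A \emph{pair} $(\g,\kappa)$ is a Lie algebra over $k$, of any dimension, with an invariant symmetric bilinear form, possibly degenerate. We put $\g_\OO=\g\otimes\OO$ and write $yv$ for $y\otimes v$. The cocycle
\[
c(a,b)=-\Res\kappa(a,db)=\Res\kappa(da,b),\qquad a,b\in\g_\A ,
\]
vanishes on $\g_F$ and on $\g_\OO$.

Let $x=(x_1,\dots,x_g)$ be a variable in $H=\g^g$. For a vector space $W$ let
\[
W[[x]]=\prod_{n\geq0}\Hom(\Sym^nH,W)
\]
be the space of formal power series on $H$ with values in $W$, and put $R=k[[x]]$. The term of degree $n$ of a series $w$ is denoted by $w_n$. Multilinear maps extend to series in the usual way. A \emph{vector field} is a series $\xi\in H[[x]]$, and $\xi w$ is the derivative of $w$ along $\xi$. For $y\in\g$ let $\xi_y$ be the vector field $([y,x_1],\dots,[y,x_g])$. A series $w$ with values in $\g\otimes W$ is \emph{equivariant} if $\xi_yw=[y,w]$ for all $y\in\g$. An example is
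\[
\mu=x_1u_1+\dots+x_gu_g\in\g_\A[[x]].
\]

If $\lambda\in\g_\A[[x]]$ and $\lambda(0)=0$, then $\eta=e^\lambda$ is defined in the algebra $(U\g\otimes\A)[[x]]$. The series
\[
f^\eta=\eta^{-1}f\eta\quad(f\in\g_\A[[x]]),\qquad a_\xi=\eta^{-1}\xi\eta,\qquad\omega=d\eta\,\eta^{-1}=d\lambda+\tfrac12[\lambda,d\lambda]+\cdots
\]
have coefficients in $\g_\A$ or $\g\otimes\bOm$, and conjugation by $\eta$ preserves $\kappa$. Differentiation gives
\begin{align}
d(f^\eta)&=(df-[\omega,f])^\eta,& da_\xi&=(\xi\omega)^\eta,\label{d}\\
\xi(f^\eta)&=(\xi f)^\eta-[a_\xi,f^\eta],& \xi a_\zeta-\zeta a_\xi+[a_\xi,a_\zeta]&=a_{[\xi,\zeta]}.\label{MC}
\end{align}

\section{Non-abelian Integral Calculus}\label{calculus}

\subsection{Integrals and multi-valued currents}

\begin{definition}
A \emph{non-abelian integral} for a pair $(\g,\kappa)$ is a series $\eta=e^\lambda$, $\lambda\in\g_\A[[x]]$, with the following properties.
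\begin{itemize}
\item[I1)] $\lambda(0)=0$, and $\lambda_1-\mu$ takes values in $\g_\OO$.
\item[I2)] $\omega=d\eta\,\eta^{-1}$ is rational, that is, it lies in $(\g\otimes\Omega)[[x]]$.
\item[I3)] $\lambda$ is equivariant.
\item[I4)] $c(a_\xi,a_\zeta)=0$ for all constant vector fields $\xi,\zeta$.
\end{itemize}
The space $\cA(\eta)$ of \emph{multi-valued currents} consists of the series $a=f^\eta+a_\xi$, where $f\in\g_F[[x]]$ and $\xi$ is a vector field.
\end{definition}

Thus $d-\omega$ is a rational connection with a full set of horizontal sections in every local field $F_P$. This is the non-abelian form of a differential of the second kind.

\begin{lemma}\label{A}
Let $\eta$ be a non-abelian integral.
\begin{itemize}
\item[(i)] A multi-valued current $a=f^\eta+a_\xi$ determines $\xi$. We put $\partial_a=\xi$.
\item[(ii)] $\cA(\eta)+\g_\OO[[x]]=\g_\A[[x]]$.
\item[(iii)] $c(a,b)=0$ for all $a,b\in\cA(\eta)$.
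\end{itemize}
\end{lemma}
\begin{proof}
The map $(f,\xi)\mapsto f^\eta+a_\xi$ preserves the filtration by the order in $x$, and on leading terms it is $f+\lambda_1(\xi)$. By I1) and R1), the map $\g_F\oplus H\to\g_\A$ given by this formula is injective, and it is surjective modulo $\g_\OO$. This proves (i) and (ii).

By \eqref{d} and I2), for every $b\in\cA(\eta)$ we have $db=\theta^\eta$ with $\theta$ rational. Hence $c(f^\eta,b)=-\Res\kappa(f,\theta)=0$ for $f\in\g_F[[x]]$. Finally, $c(a_\xi,a_\zeta)$ is the value on $\xi,\zeta$ of a formal $2$-form on $H$, which vanishes by I4).
\end{proof}

\subsection{Universal integrals and the residue theorem}
Let $\f=\bigoplus_{n\geq1}\f_n$ be the free Lie algebra on $x_1,\dots,x_g$.

\begin{definition}
A \emph{universal integral} is an element $\eta=e^\lambda$, $\lambda\in\prod_n\f_n\otimes\A$, such that $\lambda_1-\mu\in\f_1\otimes\OO$ and $d\eta\,\eta^{-1}\in\prod_n\f_n\otimes\Omega$.
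\end{definition}

\begin{theorem}\label{existence}
For any $u_1,\dots,u_g$ as in \eqref{u} there is a universal integral with $\lambda_1=\mu$.
\end{theorem}
\begin{proof}
Let $n\geq2$, and suppose that $\lambda=\mu+\lambda_2+\dots+\lambda_{n-1}$ has been chosen so that $\omega_m$ is rational for $m<n$. Put $r=\Res\omega_n\in\f_n$. If $r=0$, then by R3) we can choose $\lambda_n$ so that $\omega_n+d\lambda_n$ is rational, and the induction continues. For $n=2$ we have $r=\frac12\sum[x_i,x_j]\Res(u_idu_j)=0$.

Let $n\geq3$. By R2) there are differentials of the first kind $\theta_j$ with $\Res(u_i\theta_j)=\delta_{ij}$. Write $\theta_j=d\phi_j$ with $\phi_j\in\OO$, and add to $\lambda$ a term $\delta=\sum y_j\phi_j$ with $y_j\in\f_{n-1}$. The components $\omega_m$ with $m<n-1$ do not change, $\omega_{n-1}$ changes by the rational form $d\delta$, and $\omega_n$ changes by $\frac12[\mu,d\delta]+\frac12[\delta,d\mu]$. Hence $r$ changes by $\sum_i[x_i,y_i]$. Since $\f_n=\sum_i[x_i,\f_{n-1}]$, we can make $r$ vanish. Each component of $\lambda$ is altered at most twice, so the process converges.
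\end{proof}

Every Lie polynomial is a polynomial map $\g^g\to\g$. A universal integral therefore gives a series $\eta(x)$ for every Lie algebra $\g$.

\begin{theorem}[The non-abelian residue theorem]\label{residue}
A universal integral is a non-abelian integral for every pair $(\g,\kappa)$. In particular,
\[
\sum_{P\in X}\Res_P\kappa(a,db)=0\quad\text{for all}\quad a,b\in\cA(\eta).
\]
\end{theorem}
\begin{proof}
Properties I1)--I3) are clear. We deduce I4) from the ordinary residue theorem for a larger Lie algebra. Let $\mathfrak h=\g\varepsilon_1\oplus\g\varepsilon_2\oplus kz$ be the Lie algebra in which $z$ is central, each $\g\varepsilon_i$ is abelian, and
\[
[y\varepsilon_1,y'\varepsilon_2]=\kappa(y,y')z .
\]
Let $\g$ act on each $\g\varepsilon_i$ by the adjoint action and on $z$ by zero. Since $\kappa$ is invariant, this is an action by derivations, and we can form $\g'=\g\ltimes\mathfrak h$.

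For $\xi,\zeta\in H$ we substitute $x'_i=x_i+\xi_i\varepsilon_1+\zeta_i\varepsilon_2$ into the universal integral. The result is a well-defined series in $x$, because a Lie monomial with three entries from $\mathfrak h$ vanishes. Since $\g'/kz=\g\otimes k[\varepsilon_1,\varepsilon_2]/(\varepsilon_1,\varepsilon_2)^2$, Taylor's formula gives
\[
\eta(x')=\eta(x)e^Y,\qquad Y=a_\xi\varepsilon_1+a_\zeta\varepsilon_2+wz,
\]
for some $w\in\A[[x]]$. Therefore
\[
\omega(x')=\omega(x)+\eta(x)\bigl(dY+\tfrac12[Y,dY]\bigr)\eta(x)^{-1}.
\]
The coefficient of $z$ on the right is $dw+\frac12\kappa(a_\xi,da_\zeta)-\frac12\kappa(da_\xi,a_\zeta)$, and its total residue is $-c(a_\xi,a_\zeta)$. The left side is rational, so this residue is zero.
\end{proof}

The following lemma recovers an integral from its connection.

\begin{lemma}\label{gauge}
Let $\gamma=e^\mu$, and let $\omega\in(\g\otimes\Omega)[[x]]$ be such that $\omega(0)=0$ and $\beta=\gamma^{-1}\omega\gamma-\gamma^{-1}d\gamma$ has coefficients in $\g\otimes\bOm^+$. Then there is $\nu\in\g_\OO[[x]]$ with $\nu(0)=0$ such that $\eta=\gamma e^\nu$ satisfies $d\eta\,\eta^{-1}=\omega$. If $\omega$ is equivariant, so is $\nu$. The same existence statement holds with $\prod_n\f_n\otimes W$ in place of $(\g\otimes W)[[x]]$.
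\end{lemma}
\begin{proof}
We have to solve $d(e^\nu)e^{-\nu}=\beta$. In degree $n$ this equation expresses $d\nu_n$ through $\beta_n$ and brackets of the $\nu_m$ and $d\nu_m$ with $m<n$. By R3) it has a unique solution with coefficients in $\g\otimes\mathfrak P$. Brackets and $d^{-1}$ preserve equivariance.
\end{proof}

\section{Current Algebras}\label{currents}

\subsection{Induced modules}
Let $\hat\g=\g_\A\oplus kC$ be the central extension defined by $c$, and let $\mathcal U=U\hat\g/(C-1)$, with its standard filtration $\mathcal U_{\leq n}$. We denote the image of $a\in\g_\A$ in $\mathcal U$ by $\rho(a)$, so that
\begin{equation}\label{comm}
[\rho(a),\rho(b)]=\rho([a,b])+c(a,b).
\end{equation}
Let $\gamma=e^\lambda$ with $\lambda(0)=0$. Summing the exponential series of $\ad\rho(\lambda)$ and using $\gamma^{-1}d\gamma=\sum_{n\geq1}(-\ad\lambda)^{n-1}d\lambda/n!$, we get
\begin{equation}\label{conj}
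e^{\rho(\lambda)}\rho(b)e^{-\rho(\lambda)}=\rho(\gamma b\gamma^{-1})+\Res\kappa(\gamma^{-1}d\gamma,b).
\end{equation}

For a $\g_\OO$-module $M$ put $V(M)=\mathcal U\otimes_{U\g_\OO}M$. The trivial module gives the vacuum module $V=V(k)$ with the vacuum vector $\one$. It is the restricted tensor product of the vacuum modules of the affine algebras at the points of $X$. By \eqref{comm} and induction, every vector of $V$ is annihilated by $\g\otimes\A(D)$ for some divisor $D$. Other modules $M$ describe charges placed at points of $X$.

A \emph{Ward functional} is a linear form $\ell$ on $V(M)$ with $\ell\circ\rho(f)=0$ for all $f\in\g_F$. A Ward functional on $V$ is \emph{normalized} if $\ell(\one)=1$. We let $y\in\g$ act on $R$ by $-\xi_y$, so that $R$ is the dual of the $\g$-module $S=\Sym^\bullet H$.

\begin{proposition}\label{PBW}
Let $\lambda_1$ be as in {\rm I1)}. Suppose that $T\in\mathcal U[[x]]$ satisfies $T(0)=1$,
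\[
T_n\equiv\rho(\lambda_1)^n/n!\mod\mathcal U_{\leq n-1},\qquad[\rho(y),T]=\xi_yT\quad(y\in\g).
\]
Then $\ell\mapsto(m\mapsto\ell(Tm))$ is an isomorphism from the space of Ward functionals on $V(M)$ onto $\Hom_\g(M,R)$.
\end{proposition}
\begin{proof}
Define $j:S\otimes M\to V(M)$ by $j(h^n\otimes m)=n!\,T_n(h)m$ for $h\in H$. The last hypothesis says that $j$ is a map of $\g$-modules. Since $\rho$ is a representation of $\g_F$, the map $j$ extends to a map of $\g_F$-modules
\[
U\g_F\otimes_{U\g}(S\otimes M)\longrightarrow V(M).
\]
Filter the source by the total degree in $U\g_F$ and $S$, and the target by the subspaces $\mathcal U_{\leq n}M$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded map is the multiplication
\[
\Sym^\bullet(\g\otimes F/k)\otimes\Sym^\bullet\Bigl(\bigoplus_i\g u_i\Bigr)\otimes M\longrightarrow\Sym^\bullet(\g\otimes\A/\OO)\otimes M .
\]
It is bijective because $\A/\OO=F/k\oplus\bigoplus_iku_i$. Hence the Ward functionals are identified with $\Hom_\g(S\otimes M,k)=\Hom_\g(M,R)$.
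\end{proof}

The series $T=e^{\rho(\mu)}$ satisfies the hypotheses. For semi-simple $\g$ the space of Ward functionals on $V$ is thus the infinite-dimensional space $R^\g$.

\subsection{Rigidity of the global symmetries}

\begin{theorem}\label{rigid}
Let $\ell\neq0$ be a Ward functional on $V(M)$, and let $a\in\g_\A$ be such that $\ell\circ\rho(a)$ is a multiple of $\ell$. Then $\kappa(a,y)\in F$ for all $y\in[\g,\g]$. In particular, if $\g$ is finite-dimensional and semi-simple and $\kappa$ is non-degenerate, then $a\in\g_F$.
\end{theorem}
\begin{proof}
Let $\mathfrak s\supset\g_F$ be the space of all $b\in\g_\A$ such that $\ell\circ\rho(b)=\chi(b)\ell$ for some $\chi(b)\in k$. By \eqref{comm}, $\mathfrak s$ is a Lie subalgebra and $\chi([b,b'])=-c(b,b')$. Take $y,y'\in\g$ and $f,f'\in F$, and apply this to $b=[a,yf]$ and $b'=y'f'$:
\[
\chi\bigl([[a,y],y']ff'\bigr)=\Res\bigl(\kappa(a,[y,y'])f\,df'\bigr).
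\]
The left side does not change if $(f,f')$ is replaced by $(ff',1)$, so both sides vanish. The differentials $f\,df'$ span $\Omega$, and R2) gives $\kappa(a,[y,y'])\in F$.
\end{proof}

\section{Global Theory}\label{global}

\subsection{Extended Ward identities}
The theory of currents on $X$ is specified by the following data.
\begin{itemize}
\item[CA1)] A pair $(\g,\kappa)$ and a non-abelian integral $\eta$ for it, for instance a universal one.
\item[CA2)] A $\g_\OO$-module $M$ and a $\g$-invariant linear form $\varphi$ on $M$.
\end{itemize}
A linear map $\langle\,\cdot\,\rangle:V(M)\to R$ is a series with values in the dual of $V(M)$, so it can be applied to elements of $V(M)[[x]]$.

\begin{theorem}\label{main}
There is a unique linear map $\langle\,\cdot\,\rangle:V(M)\to R$ such that
\begin{itemize}
\item[EV1)] $\langle m\rangle=\varphi(m)$ for all $m\in M$,
\item[EV2)] $\langle\rho(a)v\rangle=\partial_a\langle v\rangle$ for all $a\in\cA(\eta)$ and $v\in V(M)$.
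\end{itemize}
It is given by $\langle v\rangle=\ell(Tv)$, where $T\in\mathcal U[[x]]$ is the unique solution of
\begin{equation}\label{T}
\xi T=T\rho(a_\xi)\quad\text{for all }\xi,\qquad T(0)=1,
\end{equation}
and $\ell$ is the unique Ward functional with $\ell(Tm)=\varphi(m)$ for all $m\in M$.
\end{theorem}
\begin{proof}
It suffices to solve \eqref{T} for constant vector fields. For two such fields, \eqref{MC} and I4) give
\begin{equation}\label{flat}
\xi\rho(a_\zeta)-\zeta\rho(a_\xi)+[\rho(a_\xi),\rho(a_\zeta)]=c(a_\xi,a_\zeta)=0 .
\end{equation}
Thus the system \eqref{T} is compatible and has a unique solution. (One solves it on each finite-dimensional subspace of $H$; the solutions agree by uniqueness.)

For $f\in\g_F$, formula \eqref{MC} and Lemma \ref{A}(iii) give
\[
\xi\bigl(T\rho(f^\eta)T^{-1}\bigr)=T\bigl([\rho(a_\xi),\rho(f^\eta)]-\rho([a_\xi,f^\eta])\bigr)T^{-1}=c(a_\xi,f^\eta)=0 .
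\]
Comparing with the value at $x=0$, we obtain
\begin{equation}\label{inter}
T\rho(f^\eta)=\rho(f)T .
\end{equation}
By linearity this holds for all $f\in\g_F[[x]]$.

We now check that $T$ satisfies the hypotheses of Proposition \ref{PBW}. By I3) we have $a_{\xi_y}=y^\eta-y$ for $y\in\g$. Hence \eqref{inter} and \eqref{T} give $\rho(y)T=T\rho(y)+\xi_yT$. For the Euler vector field $\epsilon(x)=x$, equation \eqref{T} reads
\[
nT_n=\sum_{m=1}^nT_{n-m}\,\rho\bigl((a_\epsilon)_m\bigr),\qquad(a_\epsilon)_1=\lambda_1 ,
\]
which gives the congruence for $T_n$ by induction. So there is a unique Ward functional $\ell$ with $\ell(Tm)=\varphi(m)$.

The map $\langle v\rangle=\ell(Tv)$ satisfies EV1). For $a=f^\eta+a_\xi$ we have
\[
\ell(T\rho(a)v)=\ell(\rho(f)Tv)+\ell((\xi T)v)=\xi\langle v\rangle ,
\]
which is EV2).

Conversely, let $\langle\,\cdot\,\rangle'$ satisfy EV1) and EV2), and let $\ell'$ be its value at $x=0$. Taking $a=f^\eta$ shows that $\ell'$ is a Ward functional. Taking $a=a_\epsilon$ expresses the term of degree $n\geq1$ of $\langle\,\cdot\,\rangle'$ through the terms of lower degree. The map $v\mapsto\ell'(Tv)$ obeys the same recursion, so $\langle v\rangle'=\ell'(Tv)$. Now EV1) gives $\ell'=\ell$.
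\end{proof}

For $M=k$ and $\varphi(\one)=1$ we denote the resulting normalized Ward functional on $V$ by $\ell^\eta$. In this case $\langle\rho(a)\one\rangle=0$ both for $a\in\cA(\eta)$ and for $a\in\g_\OO[[x]]$. By Lemma \ref{A}(ii),
\begin{equation}\label{onepoint}
\ell^\eta(T\rho(b)\one)=0\quad\text{for all}\quad b\in\g_\A .
\end{equation}

\begin{remark}
Let $\g=k$, $\kappa(y,y')=yy'$ and $\eta=e^\mu$, where the $u_i$ are the additive functions of \cite{Takhtajan}. Then $\cA(\eta)=\cA(X;D)[[x]]$ in the notation of that paper. Its functional for additive bosons, regarded as a constant series, satisfies EV1) and EV2), and so it is the solution given by Theorem \ref{main}. The sectors of charged bosons correspond in the same way to one-dimensional modules $M$.
\end{remark}

The extended identities are flexible enough to account for every normalized solution of \eqref{ward}.

\begin{theorem}\label{complete}
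Let $\g$ be finite-dimensional and semi-simple, and let $\kappa$ be non-degenerate. Then every normalized Ward functional $\ell$ on $V$ equals $\ell^\eta$ for some non-abelian integral $\eta$.
\end{theorem}
\begin{proof}
Put $\gamma=e^\mu$ and $Z=\ell(e^{\rho(\mu)}\one)$. This is an invertible element of $R^\g$. Applying R2) to each Taylor coefficient, we find a unique $\omega\in(\g\otimes\Omega)[[x]]$ such that
\begin{equation}\label{omega}
\ell(\rho(b)e^{\rho(\mu)}\one)=-Z\Res\kappa(b,\omega),\qquad b\in\g_\A .
\end{equation}
The derivative of the left side along $\xi_y$ is $\ell(\rho(b)\rho(y)e^{\rho(\mu)}\one)=\ell(\rho([b,y])e^{\rho(\mu)}\one)$. Hence $\omega$ is equivariant, and $\omega(0)=0$ because $\g$ has trivial centre. By \eqref{conj},
\[
\ell(e^{\rho(\mu)}\rho(b)\one)=-Z\Res\kappa(b,\gamma^{-1}\omega\gamma-\gamma^{-1}d\gamma).
\]
The left side vanishes for $b\in\g_\OO$. So Lemma \ref{gauge} applies and gives $\eta=\gamma e^\nu$ with properties I1)--I3) and $d\eta\,\eta^{-1}=\omega$.

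Put $T=Z^{-1}e^{\rho(\mu)}e^{\rho(\nu)}$. Since $e^{\rho(\nu)}\one=\one$, we have $\ell(T\one)=1$. Using \eqref{conj} twice and then \eqref{omega}, we get
\[
\ell(T\rho(b)\one)=-\Res\kappa(b,\eta^{-1}\omega\eta-\eta^{-1}d\eta)=0 .
\]
The logarithmic derivative of $T$ has the form $T^{-1}\xi T=\rho(a_\xi)+s_\xi$ with $s_\xi\in R$, and $0=\xi\,\ell(T\one)=s_\xi$. Thus $T$ solves \eqref{T}. That system is therefore compatible, which by the first equality in \eqref{flat} is I4). By Theorem \ref{main}, $\ell=\ell^\eta$.
\end{proof}

\begin{remark}
At a positive integral level the conformal blocks of the loop group \cite{TUY} are the Ward functionals that factor through the integrable quotient of $V$. Theorem \ref{complete} applies, after scaling, to each of them that does not vanish on $\one$. It does not assert that $\eta$ is universal. The functionals that come from universal integrals are characterized in Theorem \ref{classification}.
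\end{remark}

\subsection{Natural theories and correlation functions}

A \emph{morphism of pairs} $\phi:(\g,\kappa)\to(\g',\kappa')$ is a Lie algebra homomorphism with $\kappa=\phi^*\kappa'$. It induces a map $\phi_*$ of vacuum modules. The vacuum module of an orthogonal direct sum is the tensor product of the vacuum modules of the summands.

\begin{definition}
A \emph{natural theory} on $X$ assigns to every pair a normalized Ward functional $\ell_{\g,\kappa}$ on its vacuum module, so that
\begin{itemize}
\item[N1)] $\ell_{\g',\kappa'}\circ\phi_*=\ell_{\g,\kappa}$ for every morphism of pairs $\phi$,
\item[N2)] $\ell_{\g\oplus\g',\kappa\oplus\kappa'}=\ell_{\g,\kappa}\otimes\ell_{\g',\kappa'}$.
\end{itemize}
\end{definition}

The \emph{connected correlation functions} of a normalized functional $\ell$ are the multilinear forms $K$ on $\g_\A$ defined recursively by
\begin{equation}\label{cumulant}
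\ell(\rho(a_1)\cdots\rho(a_n)\one)=\sum_\pi\prod_{B\in\pi}K(a_B).
\end{equation}
Here $\pi$ runs over the partitions of the set $\{1,\dots,n\}$, and $a_B$ lists the $a_i$, $i\in B$, in increasing order. Condition N1) says that $K$ is preserved by morphisms. Condition N2) says that $K$ for a direct sum is the sum of the forms $K$ of the summands.

We now write down a natural theory explicitly. Let $E$ be a divisor with $h^0(E)=h^1(E)=0$, for example the divisor of a spin structure without sections. Then $\A=F\oplus\A(E)$. Let $p$ be the projection onto $F$ and $q=1-p$. We identify $v\in\A$ with the operator of multiplication by $v$. The operator $pvq$ has finite rank, and
\begin{equation}\label{pq}
pvq=0\quad(v\in\OO),\qquad qvp=0\quad(v\in F).
\end{equation}
Tate's formula \cite{Tate} states that $\Res(v\,dv')=\Tr[qvq,qv'q]$. (The trace is independent of the projection $q$ onto $\A(E)$, and a product of local projections gives the sum of the local residues.) Since $v$ and $v'$ commute, it can be rewritten as
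\begin{equation}\label{tate}
-\Res(v\,dv')=\Tr(vpv'q)-\Tr(v'pvq).
\end{equation}

Using the symmetrization isomorphism $\Sym^\bullet\g\simeq U\g$, define a linear form $\tau$ on $U\g$ by
\[
\tau(y^2)=\kappa(y,y),\qquad\tau(y^n)=0\quad(n\neq2),\qquad y\in\g .
\]
It is $\g$-invariant, hence a trace, and $\tau(yy')=\kappa(y,y')$. (Its values on products are the tensors of \cite[Prop.~2]{DG}.) Explicitly, $\tau(y_1\cdots y_n)$ is the coefficient of $s_1\cdots s_n$ in
\begin{equation}\label{BCH}
\tfrac12\kappa(\Lambda,\Lambda),\qquad\Lambda=\log(e^{s_1y_1}\cdots e^{s_ny_n}).
\end{equation}
Finally, put $p_{ij}=p$ for $i<j$ and $p_{ij}=-q$ for $i>j$.

\begin{theorem}\label{formula}
There is a natural theory $\ell^E$ with $K(a)=0$ and, for $n\geq2$,
\begin{equation}\label{K}
K(y_1v_1,\dots,y_nv_n)=-\sum\tau(y_{i_1}\cdots y_{i_n})\Tr\bigl(v_{i_1}p_{i_1i_2}v_{i_2}p_{i_2i_3}\cdots v_{i_n}p_{i_ni_1}\bigr),
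\end{equation}
where the sum is over the orderings $(i_1,\dots,i_n)$ of $1,\dots,n$ with $i_1=1$.

Let $Q_1,\dots,Q_n$ be distinct points outside the support of $E$, with local parameters $t_j$. Let $v_j$ be the ad\`ele equal to $t_j^{-1}$ at $Q_j$ and to zero elsewhere, and let $J_y(Q_j)=\rho(yv_j)$ be the current at $Q_j$. Then
\begin{equation}\label{szego}
\ell^E\bigl(J_{y_1}(Q_1)\cdots J_{y_n}(Q_n)\one\bigr)=\sum_\sigma\ \prod_{(i_1\dots i_m)}\Bigl(-\tau(y_{i_1}\cdots y_{i_m})\,S_{i_1i_2}S_{i_2i_3}\cdots S_{i_mi_1}\Bigr).
\end{equation}
Here $\sigma$ runs over the permutations of $1,\dots,n$ without fixed points, the product is over the cycles of $\sigma$, and $S_{ij}=(pv_j)(Q_i)$ is the value of the Szeg\H{o} kernel of $\mathcal O_X(E)$ at $(Q_i,Q_j)$.
\end{theorem}
\begin{proof}
Each operator in \eqref{K} contains the factor $pv_nq$, so it has finite rank. This remains true, and the term keeps its value, if the word is rotated to begin at any index other than the largest. We may therefore regard \eqref{K} as a sum over cyclic orders.

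We claim that
\begin{equation}\label{exchange}
K(\dots,a,b,\dots)-K(\dots,b,a,\dots)=
\begin{cases}c(a,b),&n=2,\\ K(\dots,[a,b],\dots),&n\geq3.\end{cases}
\end{equation}
For $n=2$ this is \eqref{tate}. Let $n\geq3$, $a=yv$ and $b=y'v'$. A cyclic order of the entries in which $a$ and $b$ are not neighbours contributes equally to the two terms. If $b$ immediately follows $a$, the two contributions differ only in the operator between $v$ and $v'$, which is $p$ in the first and $-q$ in the second. Since $p+q=1$, their difference contains $vv'$ under $\Tr$ and $yy'$ under $\tau$. If $a$ immediately follows $b$, we get in the same way $-vv'$ and $y'y$. Together these terms give $K(\dots,[a,b],\dots)$. All operators in this calculation have finite rank if we begin each word with the first member of the pair $a,b$, or, when $a,b$ are the last two arguments of $K$, with any other entry.

By \eqref{exchange} and $K([a,b])=0$, the right side of \eqref{cumulant} respects the relations \eqref{comm}, and so it defines a linear form on $\mathcal U$. By \eqref{pq}, the form $K$ vanishes if its last argument lies in $\g_\OO$. It also vanishes if its first argument lies in $\g_F$. Indeed, each operator $W$ in \eqref{K} begins with $v_1p$ and ends with $q$, so that $\Tr W=\Tr(qW)=0$. Thus we obtain a normalized Ward functional on $V$. By \eqref{BCH}, $\tau(y_1\cdots y_n)$ is preserved by morphisms and is additive under direct sums. This gives N1) and N2).

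It remains to compute the traces for the ad\`eles $v_j$ in \eqref{szego}. Since $v_iv_j=0$ for $i\neq j$, we may replace each $p_{ij}$ standing between two of them by $p$. After renumbering, the word begins with $v_1$ and continues with $v_2,\dots,v_n$. The operator has image in $F_{Q_1}\subset\A$, so we may restrict it to this subspace, and there the last factor may be replaced by $p$ as well. Put $s_j=pv_j\in F$. If $f\in F$ is regular at $Q_j$, then $p(v_jf)=f(Q_j)s_j$. Hence the operator sends $w\in F_{Q_1}$ to
\[
(pw)(Q_n)\,S_{23}\cdots S_{n-1,n}\;v_1s_2 .
\]
Since $p(v_1s_2)=S_{12}s_1$, its trace is $S_{12}S_{23}\cdots S_{n1}$. Now \eqref{cumulant} gives \eqref{szego}.
\end{proof}

\subsection{Invariant formulation}\label{invariant}
Let $\n$ be a finite-dimensional nilpotent Lie algebra and $N$ the corresponding unipotent group, so that $N(B)=\exp(\n\otimes B)$ for a commutative $k$-algebra $B$. Every principal $N$-bundle on $X$ is given by an element $\gamma\in N(\A)$, and isomorphisms of bundles are given by the relations $\gamma'=f\gamma h$ with $f\in N(F)$ and $h\in N(\OO)$.

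\begin{definition}
A \emph{marking} of $X$ is a connection on every principal bundle with unipotent structure group, compatible with isomorphisms and with extension of the structure group. Explicitly, it assigns to every $\n$ and every $\gamma\in N(\A)$ a form $\omega_\gamma\in\n\otimes\Omega$ such that
\begin{itemize}
\item[M1)] $\gamma^{-1}\omega_\gamma\gamma-\gamma^{-1}d\gamma\in\n\otimes\bOm^+$,
\item[M2)] $\omega_{f\gamma h}=f\omega_\gamma f^{-1}+df\,f^{-1}$ for $f\in N(F)$ and $h\in N(\OO)$,
\item[M3)] $\omega_{\phi(\gamma)}=\phi(\omega_\gamma)$ for every homomorphism $\phi:\n\to\n'$.
\end{itemize}
\end{definition}

For $\n=k$ a marking gives a splitting of the map $H^1_{\mathrm{dR}}(X)\to H^1(X,\mathcal O_X)$. In Tannakian terms, a marking is a retraction of the unipotent de Rham fundamental group of $X$ onto the fundamental group of the category of unipotent vector bundles.

\begin{example}
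Let $X$ be a compact Riemann surface with standard generators $a_i,b_i$ of its fundamental group. By a theorem of Florentino and Ludsteck \cite{FL}, passing to the associated bundle is an equivalence from unipotent representations which are trivial on the $a_i$ to unipotent vector bundles. It is compatible with tensor products. So a choice of $a$-cycles defines a marking.
\end{example}

To each $\n$ we attach the pair $\mathfrak d(\n)=\n\ltimes\n^*$, whose form $\kappa$ makes $\n$ and $\n^*$ isotropic and pairs them canonically. We also put
\[
\mathcal B=\Sym^2\f\,/\,\f\cdot\Sym^2\f=\bigoplus_{n\geq2}\mathcal B_n .
\]
The invariant symmetric forms on $\f$ are exactly the linear forms on $\mathcal B$. Every $t\in\prod_n\mathcal B_n$ defines an invariant series $\kappa(t(x))\in R^\g$ for every pair $(\g,\kappa)$.

\begin{theorem}\label{classification}\mbox{}
\begin{itemize}
\item[(i)] Natural theories on $X$ are in bijection with markings of $X$. The marking of a theory $\ell$ is defined by
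\begin{equation}\label{marking}
\ell_{\mathfrak d(\n)}\bigl(\rho(b)e^{\rho(\lambda)}\one\bigr)=-\Res\kappa(b,\omega_\gamma),\qquad b\in\n^*\otimes\A,\quad\gamma=e^\lambda\in N(\A),
\end{equation}
where the left side is a finite sum.
\item[(ii)] For every universal integral $\eta$ the functionals $\ell^\eta$ form a natural theory, whose marking satisfies $\omega_\eta=d\eta\,\eta^{-1}$. Every natural theory is of this form.
\item[(iii)] The formula $\ell_{\g,\kappa}(e^{\rho(\mu)}\one)=\exp\kappa(t(x))$ gives a bijection between natural theories and elements $t\in\prod_{n\geq2}\mathcal B_n$.
\end{itemize}
\end{theorem}

The definition of a natural theory says nothing about the dependence on the level. The first step of the proof shows that the axioms force this dependence.

\begin{lemma}\label{tree}
In a natural theory $K(a)=0$ for all $a$. For $n\geq2$ and $v_1,\dots,v_n\in\A$ there is a multilinear Lie polynomial $L$ such that
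\[
K(y_1v_1,\dots,y_nv_n)=\kappa\bigl(y_1,L(y_2,\dots,y_n)\bigr)
\]
for all pairs $(\g,\kappa)$ and all $y_1,\dots,y_n\in\g$.
\end{lemma}
\begin{proof}
By N1) we may assume that $\g$ is the free Lie algebra on $y_1,\dots,y_n$, $n\geq1$. Denote the left side by $\Phi(\kappa)$. Applying N1) and N2) to the diagonal morphism $(\g,\kappa+\kappa')\to(\g,\kappa)\oplus(\g,\kappa')$, we see that $\Phi$ is additive. Let $\sigma_{i,s}$ be the endomorphism of $\g$ which multiplies $y_i$ by $s\in k$ and fixes the other generators. By N1) and the multilinearity of $K$,
\begin{equation}\label{scale}
\Phi(\sigma_{i,s}^*\kappa)=s\,\Phi(\kappa).
\end{equation}

The space of invariant symmetric forms on $\g$ is the direct product of its components of multidegree $\alpha=(\alpha_1,\dots,\alpha_n)$, and $\sigma_{i,s}^*$ acts on such a component by $s^{\alpha_i}$. The operator $\sigma_{i,2}^*-2$ is invertible on the product of the components with $\alpha_i\neq1$. By \eqref{scale} and additivity, $\Phi$ vanishes on this product. Hence $\Phi(\kappa)$ depends only on the component of multidegree $(1,\dots,1)$, and there $\Phi$ is $k$-linear by \eqref{scale}.

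This component is dual to the multilinear part of $\Sym^2\g/\g\cdot\Sym^2\g$, which is finite-dimensional. So $\Phi$ is the evaluation at an element of that part. For $n=1$ the part is zero. For $n\geq2$, invariance allows us to write each of its elements as $y_1\cdot L(y_2,\dots,y_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
\emph{Step 1: formula \eqref{marking} defines a marking.}
Write $\ell=\ell_{\mathfrak d(\n)}$. By Lemma \ref{tree}, $K$ vanishes if all its arguments lie in $\n_\A$. By \eqref{cumulant}, a correlation function with one argument in $\n^*\otimes\A$ and $m$ arguments in $\n_\A$ is thus equal to its connected part. By Lemma \ref{tree} and the invariance of $\kappa$, it vanishes when $m$ exceeds the nilpotency class of $\n$.

The cocycle $c$ vanishes on $\n_\A$, so $\rho$ is a representation of $\n_\A$. Put $\hat\gamma=e^{\rho(\lambda)}$ for $\gamma=e^\lambda\in N(\A)$. By the preceding paragraph, $\ell(\hat\gamma\one)=1$, and the expressions $\ell(\hat\gamma'\rho(b)\hat\gamma\one)$ are finite sums. Inside them we may therefore multiply exponentials by the Campbell--Hausdorff formula and apply \eqref{conj}.

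The left side of \eqref{marking} vanishes on $\n^*\otimes(F+\A(D))$ for some $D$. By R2) it defines $\omega_\gamma\in\n\otimes\Omega$. By \eqref{conj},
\begin{equation}\label{regular}
\ell(\hat\gamma\rho(b)\one)=-\Res\kappa(b,\gamma^{-1}\omega_\gamma\gamma-\gamma^{-1}d\gamma).
\end{equation}
The left side is zero for $b\in\n^*\otimes\OO$, which proves M1). For $f\in N(F)$ and $h\in N(\OO)$ we have $\ell\circ\hat f=\ell$ and $\hat h\one=\one$. Hence
\[
\ell(\rho(b)\hat\gamma\one)=\ell(\hat f\rho(b)\hat\gamma\hat h\one)=\ell\bigl(\rho(fbf^{-1})\widehat{f\gamma h}\,\one\bigr)+\Res\kappa(f^{-1}df,b).
\]
This says that $\omega_\gamma=f^{-1}\omega_{f\gamma h}f-f^{-1}df$, which is M2). Property M3) holds because the polynomials $L$ of Lemma \ref{tree} do not depend on $\n$.

\emph{Step 2: the marking determines the theory.}
Replacing $\lambda$ by $s\lambda$, $s\in k$, in \eqref{marking}, we recover all the numbers $\ell(\rho(b)\rho(\lambda)^m\one)$. The powers $\lambda^m$ span $U\n_\A$. So the marking determines
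\[
\ell\bigl(\rho(\psi v_1)\rho(y_2v_2)\cdots\rho(y_nv_n)\one\bigr)=\psi\bigl(L(y_2,\dots,y_n)\bigr)
\]
for all $\psi\in\n^*$ and $y_j\in\n$. Taking for $\n$ the free nilpotent Lie algebra of class $n-1$ on $y_2,\dots,y_n$, we recover $L$. By Lemma \ref{tree} and \eqref{cumulant}, the polynomials $L$ determine $\ell_{\g,\kappa}$ for every pair.

\emph{Step 3: the theory of a universal integral.}
Let $\eta$ be a universal integral. By Theorems \ref{residue} and \ref{main}, for every pair $\ell^\eta$ is the unique Ward functional with $\ell^\eta(T\one)=1$. By the uniqueness of solutions of \eqref{T}, a morphism of pairs $\phi$ takes $T(x)$ to $T(\phi x)$, and for a direct sum $T$ is the tensor product of the series of the summands. This gives N1) and N2).

Now take the pair $\mathfrak d(\n)$ and restrict $x$ to $\n^g$. Since $\rho$ is a representation of $\n_\A$, the series $\widehat{\eta(x)}$ solves \eqref{T} on this subspace, and so it equals $T$ there. By \eqref{onepoint}, the series $\ell^\eta(\widehat{\eta(x)}\rho(b)\one)$ is zero. By Step 1 it is a polynomial in $x$, so we may evaluate it at any $x\in\n^g$. Then \eqref{regular} gives
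\begin{equation}\label{agree}
\omega_{\eta(x)}=d\eta(x)\,\eta(x)^{-1}.
\end{equation}

\emph{Step 4: every marking comes from a universal integral.}
Let $\omega'$ be a marking. Evaluate it on $e^\mu$ in the free nilpotent quotients of $\f$. By M3) the results define an element $\omega\in\prod_n\f_n\otimes\Omega$. By M1) and Lemma \ref{gauge} there is a universal integral $\eta=e^\mu e^\nu$ with $\nu$ regular and $d\eta\,\eta^{-1}=\omega$. By M2), M3) and \eqref{agree}, the marking $\omega'$ agrees with the marking of $\ell^\eta$ on all the elements $\eta(x)$, $x\in\n^g$.

In view of M2), it remains to show that every $\gamma\in N(\A)$ has the form $f\eta(x)h$ with $f\in N(F)$, $x\in\n^g$ and $h\in N(\OO)$. We use induction on $\dim\n$. Let $z\neq0$ be a central element of $\n$. Lifting a factorization from $\n/kz$, we can write $\gamma=f\eta(x)he^{zv}$ with $v\in\A$. Write $\lambda_1=\sum x_iu_i'$. By R1), $v=v'+\sum c_iu_i'+v''$ with $v'\in F$, $c_i\in k$ and $v''\in\OO$. Since $z$ is central,
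\[
\gamma=(fe^{zv'})\;\eta(x_1+c_1z,\dots,x_g+c_gz)\;(he^{zv''}).
\]
Thus $\omega'$ is the marking of $\ell^\eta$. Together with Steps 1--3 this proves (i) and (ii).

\emph{Step 5: proof of \textup{(iii)}.}
By \eqref{cumulant},
\[
\log\ell(e^{\rho(\mu)}\one)=\sum_{n\geq1}\frac1{n!}K(\underbrace{\mu,\dots,\mu}_n).
\]
For a natural theory, Lemma \ref{tree} shows that this is $\kappa(t(x))$ with $t$ independent of the pair. The case $\g=\f$ shows that $t$ is unique. Conversely, given $t$, Proposition \ref{PBW} provides for each pair a unique Ward functional with $\ell(e^{\rho(\mu)}\one)=\exp\kappa(t(x))$. Uniqueness implies N1) and N2), as in Step 3.
\end{proof}

\begin{remark}
We have $\mathcal B_2=\Sym^2k^g$ and $\mathcal B_3=\bigwedge^3k^g$. Only $\mathcal B_2$ is seen by abelian Lie algebras; it accounts for the choice of the Lagrangian subspace in \cite[Sect.~5.3]{Takhtajan}. For $g=1$ we have $\mathcal B=\mathcal B_2$, so each theory of additive bosons on an elliptic curve extends in exactly one way to a natural theory of all current algebras. For $g\geq2$ the space $\mathcal B$ is infinite-dimensional: the squares of the elements $(\ad x_1)^mx_2$ are non-zero in $\mathcal B$, as one sees by taking $x_1=h$ and $x_2=e+f$ in $\mathfrak{sl}_2$. In this case the abelian theory does not determine its extension, and the missing information is exactly a marking.
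\end{remark}

\begin{thebibliography}{99}
\bibitem{BZB} D. Ben-Zvi and I. Biswas, \emph{Theta functions and Szeg\H{o} kernels}, Int. Math. Res. Not. (2003), 1305--1340; arXiv:math/0211441.
\bibitem{Bernard} D. Bernard, \emph{On the Wess--Zumino--Witten models on Riemann surfaces}, Nuclear Phys. B \textbf{309} (1988), 145--174.
\bibitem{DS} E. D'Hoker and O. Schlotterer, \emph{Worldsheet fermion correlators, modular tensors and higher genus integration kernels}, arXiv:2505.07947.
\bibitem{DG} L. Dolan and P. Goddard, \emph{Current algebra on the torus}, Comm. Math. Phys. \textbf{285} (2009), 219--264; arXiv:0710.3743.
\bibitem{Drinfeld} V. G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.
\bibitem{Enriquez} B. Enriquez, \emph{Flat connections on configuration spaces and braid groups of surfaces}, Adv. Math. \textbf{252} (2014), 204--226.
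\bibitem{Faltings} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.
\bibitem{FL} C. Florentino and T. Ludsteck, \emph{Unipotent Schottky bundles on Riemann surfaces and complex tori}, arXiv:1102.3006.
\bibitem{FBZ} E. Frenkel and D. Ben-Zvi, \emph{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., Providence, RI, 2004.
\bibitem{FZ} I. B. Frenkel and Y. Zhu, \emph{Vertex operator algebras associated to representations of affine and Virasoro algebras}, Duke Math. J. \textbf{66} (1992), 123--168.
\bibitem{HLZ} L. Hou, S. Li and Y. Zhu, \emph{Affine vertex operator algebras and correlation functions on elliptic curves}, arXiv:2611.16453.
\bibitem{Kontsevich} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, Boston, 1993, 173--187.
\bibitem{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, New York, 1988.
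\bibitem{Takhtajan} L. A. Takhtajan, \emph{Quantum field theories on algebraic curves. I. Additive bosons}, Izv. Math. \textbf{77} (2013), 378--406; arXiv:0812.0169.
\bibitem{Tate} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.
\bibitem{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. \textbf{19} (1989), 459--566.
\bibitem{Witten} E. Witten, \emph{Quantum field theory, Grassmannians, and algebraic curves}, Comm. Math. Phys. \textbf{113} (1988), 529--600.
\end{thebibliography}
\end{document}
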